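\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Four-dimensional quadratic system with blue sky catastrophes of every index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit four-dimensional system with quadratic nonlinearities is introduced. It is proved that, for every integer $m$, its coefficients can be chosen so that it undergoes the Turaev--Shilnikov blue sky catastrophe of index $m$. The attractor born in the bifurcation is a limit cycle for $m=0$, a smooth torus for $m=1$, a smooth Klein bottle for $m=-1$, and a hyperbolic Smale--Williams solenoid for $|m|\ge2$. For $m=0,1$ three quadratic equations suffice. For every $m$, both the degree and the dimension are the least possible.
\end{abstract}

\maketitle

\section{Introduction}

When a stable and a saddle limit cycle collide and vanish, the attractor that replaces them is determined by the global behavior of the unstable manifold at the moment of collision. Suppose that this whole manifold returns to the saddle-node cycle from the attracting side. The phase of arrival is then a function of the phase of departure, and the degree $m$ of this circle map is the index of the bifurcation. The cases $m=\pm1$, which lead to a torus or a Klein bottle, go back to Afraimovich and Shilnikov \cite{AS}. Turaev and Shilnikov \cite{TS,ST} showed that $m=0$ can produce a stable cycle of unbounded length, and $|m|\ge2$ a Smale--Williams attractor. As in \cite{KKS}, we call all members of this family blue sky catastrophes.

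It is difficult to verify the hypotheses of this theory for concrete equations, because a whole surface of homoclinic orbits must be controlled. The first explicit example, a cubic three-dimensional system with $m=0$, was given in \cite{GS}. In \cite{SST} the case $m=0$ was established for classes of slow-fast systems, and in \cite{GKR} the birth of a cycle or a torus was analyzed for relaxation systems.

In paper \cite{K} a four-dimensional system of degree five with $m=2$ was proposed. Kuznetsov, Kuznetsov and Stankevich \cite{KKS} changed its coupling and obtained a torus, $m=1$. The closest work to ours is \cite{KuKS}, where these models were extended to a family with a variable index, set by the power in the coupling term. The degree of the equations is thus at least five and grows with the index. In these three papers the bifurcation and the type of the attractor are identified numerically. It is also known that quadratic systems can reproduce arbitrary hyperbolic dynamics if enough additional variables are allowed; see, e.g., \cite{V}.

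In this paper we prove that one quadratic system in four variables realizes all the indices, positive and negative. This also determines exactly which degrees and dimensions admit a catastrophe of a given index. We use the idea of \cite{K} of following the phase through successive stages of the motion. The index, however, is not produced by raising a signal to a power. It is selected by the values of the coefficients, so the degree need not grow. The proof is analytic and uses no numerical computation.

\section{The quadratic model and the saddle-node bifurcation of index $m$}

\subsection{The essential map}

We first recall the general theory; see \cite{TS,ST}, \cite[Ch.~12]{book}, and the summary in \cite[Sec.~2]{ICM}.

Let a smooth family of flows in $\mathbb R^n$ have a simple saddle-node cycle $L$ at $\mu=\mu_c$. This means that one multiplier equals $1$, the others lie inside the unit circle, and on the center manifold the Poincar\'e map is
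\[
F(\xi)=\xi+\alpha\xi^2+O(\xi^3),\qquad \alpha>0 .
\]
We assume $\partial F/\partial\mu>0$ at the fixed point, so the cycle disappears for $\mu>\mu_c$. The half-line $\xi>0$ generates the unstable manifold $W^u$. Extend $\xi$ to the cross-section so that it is constant on the strong stable leaves. The orbits that reach the region $\xi<0$ near $L$ form an open set, the \emph{node basin}.

On either side of zero, $F$ is the time-one map of a vector field $\alpha\xi^2+o(\xi^2)$. The time coordinate $A$ of this field satisfies
\begin{equation}\label{abel}
A(F(\xi))=A(\xi)+1,\qquad
A'(\xi)=\lim_j\frac{(F^j)'(\xi)}{\alpha\,F^j(\xi)^2},
\end{equation}
where $j\to+\infty$ for $\xi<0$ and $j\to-\infty$ for $\xi>0$. The quantity $-2\pi A \bmod 2\pi$ is constant along orbits. We call it the \emph{outgoing phase} on $W^u\setminus L$ and the \emph{incoming phase} on the node basin. Up to additive constants, these are the angular coordinates on the exit and entry sections in the normal form of Turaev and Shilnikov.

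If $W^u\setminus L$ lies in the node basin, the incoming phase is a function $h(\varphi)$ of the outgoing phase $\varphi$. This is the \emph{essential map}. We say that the family undergoes a \emph{regular catastrophe of index $m$} if $\deg h=m$ and, for all $\varphi$,
\begin{equation}\label{reg}
|h'|<1\quad(m=0),\qquad h'\ne0\quad(|m|=1),\qquad |h'|>1\quad(|m|\ge2).
\end{equation}
A circle map with these properties will be called \emph{$m$-regular}. This condition is open in $C^1$ and is unaffected by additive constants in the phases.

We use the following known result \cite{AS,TS,ST,book}. After a regular catastrophe, for all small $\mu-\mu_c>0$, the flow has a Poincar\'e map of a solid torus that is $C^1$-close to $(R,\varphi)\mapsto(0,h(\varphi)+\omega_\mu)$. Both $|\omega_\mu|$ and the return time grow like $(\mu-\mu_c)^{-1/2}$. The attractor near the former $W^u$ is
\begin{itemize}
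\item a stable cycle whose period and length tend to infinity as $\mu\to\mu_c$, if $m=0$;
\item a smooth torus if $m=1$, and a smooth Klein bottle if $m=-1$;
\item a uniformly hyperbolic suspension of the Smale--Williams solenoid of degree $m$, if $|m|\ge2$.
\end{itemize}

\subsection{The equations}

Our model is
\begin{equation}\label{model}
\begin{aligned}
\dot u&=-v(1+\mu-u)+\sigma\,[\varepsilon Y_3+q(u-1)],\\
\dot v&=u(1+\mu-u)+\sigma\,[\nu y^2+qv],\\
\dot x&=\varepsilon Y_1+(1-u)(a+by),\\
\dot y&=\varepsilon Y_2-c(1-u)y,
\end{aligned}
\end{equation}
where $w=(u^2+v^2-1)/(2\sigma)$ and
\begin{equation}\label{Y}
\begin{aligned}
Y_1&=-\lambda x(1-x)+\kappa\delta^2y^2,\\
Y_2&=-w-\delta y^2+2g\delta^2y,\\
Y_3&=(1+3x)y-\delta y^2-fx(1-x).
\end{aligned}
\end{equation}
Since $w$ occurs only once, with a constant coefficient, the right-hand sides are quadratic in $(u,v,x,y)$.

The coefficients are expressed through $m$ and five small positive parameters $\lambda,\eta,\delta,\varepsilon,\sigma$. Put
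\[
K_m=\operatorname{sgn}(m)\Big[\frac{\pi(|m|-1)}2+\frac23\Big],\qquad K_0=0,
\]
and
\begin{equation}\label{coef}
\begin{gathered}
q=\frac1{2\pi},\qquad a=\frac{1-\eta}{2\pi},\qquad c=\frac{\ln(1/\eta)}{2\pi},\qquad
b=-\frac{c\,\eta\lambda K_m}{1-\eta},\qquad \nu=-\frac1{4\ln(1/\varepsilon)},\\
\kappa=\frac{14\lambda(\lambda^2+4)}{9(3\lambda^2+8)},\qquad
g=\frac14-\frac{3\kappa}{4(\lambda^2+4)},\qquad f=\frac1{2|d|}.
\end{gathered}
\end{equation}
Note that $g>0$ for $\lambda\le1$. The complex number $d=d(\lambda)$ is defined as follows. Let $X(t)=1/(1+e^{\lambda t})$, and let $y_*$ be the solution of
\begin{equation}\label{forced}
\ddot y+(1+3X)y=X(1-X)
\end{equation}
that tends to zero as $t\to+\infty$. Then
\[
d=\lim_{t\to-\infty}e^{-2it}(2y_*-i\dot y_*).
\]
Lemma~\ref{scatter} shows that $d$ is well defined and nonzero. We restrict $\eta$ by the condition
\begin{equation}\label{eta}
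e^{2it_\eta}\,d=(-1)^{m-1}\,i\,|d|,\qquad t_\eta=\lambda^{-1}\ln\eta .
\end{equation}
Its solutions $\eta<1$ form a geometric sequence tending to zero.

For $m=0,1$ we also consider a \emph{three-dimensional model} in the variables $(u,v,y)$. It is obtained from (\ref{model}) by setting
\begin{equation}\label{3d}
x\equiv0,\qquad \kappa=a=b=c=\nu=0,\qquad g=\tfrac14,\qquad q=\tfrac2\pi(1-m).
\end{equation}

\begin{theorem}
\begin{enumerate}
\item[(a)] Let $m$ be any integer. Choose $\lambda,\eta,\delta,\varepsilon,\sigma$ in this order, each sufficiently small given $m$ and the preceding ones, with $\eta$ satisfying (\ref{eta}). Then the system (\ref{model})--(\ref{coef}) undergoes a regular catastrophe of index $m$ at some $\mu_c=O(\sigma)$.
\item[(b)] For $m=0,1$ the same holds for the three-dimensional model (\ref{3d}), with $\delta,\varepsilon,\sigma$ successively small.
\item[(c)] A regular catastrophe of index $m$ occurs in some family of polynomial vector fields of degree at most $N$ in $\mathbb R^n$ if and only if $N\ge2$ and either $n\ge4$, or $n=3$ and $m\in\{0,1\}$.
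\end{enumerate}
\end{theorem}

The mechanism is as follows. The point $(u,v)$ moves near the unit circle and slows down at $(1,0)$. There $Z=(x,y,w)$ follows the field $Y=(Y_1,Y_2,Y_3)$, which has a stable cycle near the plane $x=0$. One trip of $(u,v)$ around the circle throws this cycle close to the plane $x=1$ and tilts it, so that different points need different times to return. During the return the frequency of oscillation falls from $2$ to $1$. The set of initial points whose final amplitude vanishes is a helix, and the tilted cycle links this helix $m$ times.

\section{The essential map in dependence on the small parameters}

We show that the essential map can be made $C^1$-close, up to additive constants, to $\arg\Gamma_m$, where
\begin{equation}\label{Gamma}
\Gamma_m(\varphi)=(1+\sin\varphi)^2e^{i\chi}-e^{-i\chi},\qquad
\chi=\frac{\pi(m-1)}2-K_m\cos\varphi .
\end{equation}
We study this curve first and then introduce the parameters in the order of the theorem. The integer $m$ is fixed throughout.

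\subsection{The limiting circle map}

\begin{lemma}\label{curve}
The function $\Gamma_m$ has no zeros, and $\arg\Gamma_m$ is $m$-regular.
\end{lemma}

\begin{proof}
The function $\Gamma_0=-i[(1+\sin\varphi)^2+1]$ has constant argument. Also $\Gamma_{-m}=-\overline{\Gamma_m}$. So we may assume $m\ge1$. Write
\[
K=K_m,\qquad s=\sin\varphi,\qquad k=|\cos\varphi|,\qquad p=1+s,\qquad \gamma=K(1-k)-\tfrac23 .
\]
Then $\chi=\gamma$ when $\cos\varphi\ge0$, and $\chi=(m-1)\pi-\gamma$ otherwise. From $\Gamma_m=(p^2-1)\cos\chi+i(p^2+1)\sin\chi$ and $\chi'=Ks$ we obtain
\begin{align*}
|\Gamma_m|^2&=s^2(1+p)^2+4p^2\sin^2\gamma,\\
W:=\operatorname{Im}(\overline{\Gamma_m}\,\Gamma_m')&=Ks^2(1+p)(1+p^2)-2pk\sin2\gamma .
\end{align*}
Wherever $W>0$, we have $\Gamma_m\ne0$ and $(\arg\Gamma_m)'=W/|\Gamma_m|^2$.

If $m=1$, then $\gamma=-2k/3$ and both terms of $W$ are nonnegative. The first is positive unless $s=0$, and in that case the second is positive. Thus $W>0$.

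Let $m\ge2$. We prove $W>|\Gamma_m|^2$. Since $K>2$,
\begin{equation}\label{diff}
W-|\Gamma_m|^2\ge Ks^2G-4p\sin\gamma\,(k\cos\gamma+p\sin\gamma),
\qquad G=p^3+\tfrac12p^2+\tfrac12 .
\end{equation}

\emph{Case $\gamma<0$.} Here $k>0$, hence $p>0$. With $\varphi_0=\arcsin s$ we have
\[
k\cos\gamma+p\sin\gamma=\sqrt{2p}\,\sin\Big(\gamma+\frac\pi4-\frac{\varphi_0}2\Big).
\]
The last angle is less than $\pi/2$. Since $1-\cos\varphi_0\ge\varphi_0^2/3$ on $[-\pi/2,\pi/2]$, it is at least
\[
\frac\pi4-\frac23-\frac{\varphi_0}2+\frac23\varphi_0^2\ \ge\ \frac\pi4-\frac23-\frac3{32}>0 .
\]
As $\sin\gamma<0$, the right side of (\ref{diff}) is positive.

\emph{Case $\gamma\ge0$.} The inequality of arithmetic and geometric means gives
\[
p^3+\tfrac12\ge\tfrac32p^2,\qquad p^3+\tfrac14\ge\tfrac34p,\qquad \tfrac12p^2+\tfrac14\ge p/\sqrt2 .
\]
Hence $G\ge2p^2$ and $G\ge4p/3$. Put $t=2\gamma$, so that $Ks^2=(1+k)(t/2+2/3)$. By (\ref{diff}),
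\[
\frac{W-|\Gamma_m|^2}{G}\ge(1+k)\Big(\frac t2+\frac23\Big)-\frac32k(\sin t)_+-(1-\cos t),
\]
where $(\cdot)_+$ is the positive part. For fixed $t$ the right side is affine in $k$, so it suffices to check $k=0$ and $k=1$.

For $k=0$, the maximum of $1-\cos t-t/2$ on $t\ge0$ is attained at $5\pi/6$. It equals $1+\sqrt3/2-5\pi/12<2/3$.

For $k=1$, consider $1-\cos t+\frac32(\sin t)_+-t$. This function increases on $[0,\pi/2]$, decreases on $[\pi/2,\pi]$, and is at most $7/2-\pi$ for $t\ge\pi$. Its maximum is therefore $(5-\pi)/2<4/3$. This proves $W>|\Gamma_m|^2$.

It remains to find the degree. On each of $[0,\pi]$ and $[\pi,2\pi]$ the angle $\chi$ runs monotonically over $[-2/3,(m-1)\pi+2/3]$. So $\operatorname{Im}\Gamma_m$ has exactly $2m$ zeros on the circle. Since the argument increases strictly, the degree is $m$.
\end{proof}

\subsection{The change of frequency: parameters $\lambda$ and $\eta$}

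For $\delta=0$ the equation $\dot Z=Y(Z)$ is
\begin{equation}\label{Y0}
\dot x=-\lambda x(1-x),\qquad \dot y=-w,\qquad \dot w=(1+3x)y-fx(1-x).
\end{equation}
Put $z=y+iw$. On the invariant plane $x=0$ we have $\dot z=iz$. For an initial point $Z$ with $x<1$, define the final complex amplitude
\[
B(Z)=\lim_{t\to+\infty}e^{-it}z(t).
\]
This is the projection onto the plane $x=0$ along its stable fibres.

Along the solution $x=X(t)$, put $\omega=\sqrt{1+3X}$ and $\zeta=\omega y+iw$. Then
\begin{equation}\label{zeta}
\dot\zeta=i\omega\zeta+\frac{\dot\omega}{2\omega}(\zeta+\bar\zeta)-ifX(1-X).
\end{equation}
The coefficients converge exponentially as $t\to\pm\infty$. Hence the limits
\[
\zeta_-=\lim_{t\to-\infty}e^{-2it}\zeta,\qquad \zeta_+=\lim_{t\to+\infty}e^{-it}\zeta
\]
exist, and each is an invertible real-affine function of $\zeta(0)$. This holds for any value of $f$.

\begin{lemma}\label{scatter}
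The number $d$ is well defined and nonzero, and
\[
\zeta_+=2^{-1/2}e^{i\vartheta}(I+E)(\zeta_--fd),
\]
where $\vartheta$ is a real constant and $E$ is a real-linear map with $\|E\|=O(\lambda)$.
\end{lemma}

\begin{proof}
The solution $y_*$ is the one with $f=1$ and $\zeta_+=0$, and $d$ is its value of $\zeta_-$. In the variable $x=X(t)$, equation (\ref{forced}) becomes
\begin{equation}\label{fuchs}
D^2y+(1+3x)y=x(1-x),\qquad D=\lambda x(1-x)\frac{\mathrm d}{\mathrm dx}.
\end{equation}
Its singular points $0,1,\infty$ are regular. The exponents are $\pm i/\lambda$ at $0$ and $\pm2i/\lambda$ at $1$. None is an integer, so at each of these two points there is a holomorphic solution of (\ref{fuchs}), and it vanishes there. The one at $0$ is $y_*$. The one at $1$ has $\zeta_-=0$.

If $d=0$, these two solutions coincide. Then $y_*$ is holomorphic near $[0,1]$ and continues to an entire function. It has polynomial growth because $\infty$ is a regular singular point, so it is a polynomial. If its degree is $j\ge1$, the left side of (\ref{fuchs}) has degree $j+2\ge3$, which is impossible. A constant is not a solution either. Hence $d\ne0$.

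Subtracting the solution given by $fy_*$ reduces the remaining claim to $f=0$. This is the classical estimate for the adiabatic invariant. Let $\dot\Phi=\omega$ and $Q=\omega^{-1/2}e^{-i\Phi}\zeta$. Then
\[
\dot Q=\frac{\dot\omega}{2\omega}e^{-2i\Phi}\bar Q ,
\]
so $|Q|\le\sqrt2\,|Q(-\infty)|$. Integration by parts gives
\[
|Q(+\infty)-Q(-\infty)|
\le\int_{-\infty}^{\infty}\Big|\frac{\mathrm d}{\mathrm dt}\frac{\dot\omega\bar Q}{4\omega^2}\Big|\,\mathrm dt
\le C|Q(-\infty)|\int_{-\infty}^{\infty}(|\ddot\omega|+\dot\omega^2)\,\mathrm dt .
\]
The last integral is $O(\lambda)$, since $\omega$ is a fixed function of $\lambda t$. The claim follows because $\omega(-\infty)=2$ and $\omega(+\infty)=1$.
\end{proof}

Let $\Lambda_0(\varphi)=(0,\cos\varphi,\sin\varphi)$ and
\begin{equation}\label{J}
J(x,y,w)=\Big(x+1-\eta(1+\lambda K_my),\ \ \eta y,\ \ w+1-\tfrac12(1-\eta^2)y^2\Big).
\end{equation}
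Lemma~\ref{trip} will identify $J$ with the effect of one trip of $(u,v)$ around the circle.

\begin{lemma}\label{link}
If $\lambda$ is small, and then $\eta$ is small and satisfies (\ref{eta}), the curve $J\circ\Lambda_0$ lies in $\{0<x<1,\ B\ne0\}$, and $\arg (B\circ J\circ\Lambda_0)$ is $m$-regular.
\end{lemma}

\begin{proof}
All estimates are in $C^1$ with respect to $\varphi$, and $O_\lambda$ allows the constant to depend on $\lambda$. Take $\lambda|K_m|<1/2$ and $\eta<1/2$. At the point $J(\Lambda_0(\varphi))$ we have $x=X(t_0)\in(0,1)$, where
\[
t_0=\frac1\lambda\ln\frac{1-x}x=t_\eta+K_m\cos\varphi+O(\lambda)+O_\lambda(\eta).
\]
At the same point,
\[
\zeta(t_0)=\tfrac i2(1+\sin\varphi)^2+O(\eta).
\]
By (\ref{zeta}), $e^{-2it}\zeta$ satisfies a real-affine equation with coefficients $O_\lambda(e^{\lambda t})$. Thus the map $e^{-2it_0}\zeta(t_0)\mapsto\zeta_-$ differs from the identity by $O_\lambda(\eta)$ on bounded sets, together with its derivatives in the initial value and in $t_0$. By (\ref{eta}), $fd=\frac i2(-1)^{m-1}e^{-2it_\eta}$. Therefore
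\[
\zeta_--fd=\tfrac i2e^{-2it_\eta}\Big[(1+\sin\varphi)^2e^{-2iK_m\cos\varphi}-(-1)^{m-1}+O(\lambda)+O_\lambda(\eta)\Big].
\]
Since $B=e^{it_0}\zeta_+$, Lemma~\ref{scatter} gives
\[
B(J(\Lambda_0(\varphi)))=C_0\,[\Gamma_m(\varphi)+O(\lambda)+O_\lambda(\eta)],
\]
where $C_0$ is a constant of modulus $2^{-3/2}$. Now apply Lemma~\ref{curve}.
\end{proof}

From now on $\lambda$ and $\eta$ are fixed.

\subsection{The limit cycle: parameter $\delta$}

An exponentially stable cycle of frequency $\Omega$ has a smooth asymptotic phase $\Theta$ on its basin. It takes values in $\mathbb R/2\pi\mathbb Z$ and satisfies $\dot\Theta=\Omega$. The value of $\kappa$ in (\ref{coef}) is chosen to make this phase independent of the amplitude in the limit $\delta\to0$.

\begin{lemma}\label{cycle}
For small $\delta>0$ the field $Y$ has an exponentially stable cycle $\Lambda_\delta(\varphi)$, parametrized by its asymptotic phase $\Theta_\delta$. As $\delta\to0$, $\Lambda_\delta\to\Lambda_0$ in $C^1$. Any compact subset of $\{x<1,\ B\ne0\}$ lies in the basin for small $\delta$, and on it $\Theta_\delta\to\arg B$ in $C^1$.

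For the planar field $(Y_2,Y_3)$ of the model (\ref{3d}) the same holds on compact subsets of $\{z\ne0\}$, with $\Theta_\delta\to\arg z-\frac73\ln|z|$.
\end{lemma}

\begin{proof}
At $\delta=0$ the plane $x=0$ attracts at rate $\lambda$, and the flow on it is isometric. We apply the persistence theorem for normally hyperbolic manifolds and their stable foliations \cite{Fen,HPS}, with the usual cut-off outside a large disc. It gives an attracting locally invariant surface and a projection onto it along stable fibres. Both have any prescribed finite smoothness, jointly with $\delta$, and at $\delta=0$ the projection is $B$.

The surface is $x=\delta^2H(z)+O(\delta^3)$. The invariance equation is $\dot H+\lambda H=\kappa y^2$ along $\dot z=iz$, whence
\[
H=\kappa\Big[\frac{|z|^2}{2\lambda}+\operatorname{Re}\frac{z^2}{2(\lambda+2i)}\Big].
\]
On the surface,
\[
\dot z=iz+\delta P(z+\bar z)^2+\delta^2(2gy+3iHy-ifH)+O(\delta^3),\qquad P=-\frac{1+i}4 .
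\]
The substitution $z\mapsto z+i\delta P(-z^2+2|z|^2+\bar z^2/3)$ removes the term of order $\delta$. Its contribution to the coefficient of $\delta^2|z|^2z$ is
\[
2iP^2-\tfrac{14}3i|P|^2=-\tfrac14-\tfrac7{12}i .
\]
The term $3iHy$ contributes
\[
\frac{3i\kappa}8\Big(\frac2\lambda+\frac1{\lambda+2i}\Big)=\frac{3\kappa}{4(\lambda^2+4)}+\frac7{12}i
\]
for the value of $\kappa$ in (\ref{coef}). This term is absent in the model (\ref{3d}). The term $2gy$ contributes $gz$, and $ifH$ is nonresonant. A polynomial substitution of order $\delta^2$ removes all nonresonant terms and gives
\[
\dot z=iz+\delta^2g\,[1-(1+i\beta)|z|^2]\,z+O(\delta^3),
\]
with $\beta=0$ for (\ref{coef}) and $\beta=7/3$ for (\ref{3d}). Both substitutions tend to the identity on the disc.

Put $r=|z|$ and $\psi=\arg z-\beta\ln r$. On a fixed annulus $R^{-1}\le r\le R$ with $R>1$,
\[
\dot r=\delta^2g\,r(1-r^2)+O(\delta^3),\qquad \dot\psi=1-\delta^2g\beta+O(\delta^3).
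\]
The return map to $\psi=0$ and the return time are
\[
\Pi(r)=r+2\pi g\delta^2r(1-r^2)+O(\delta^3),\qquad T(r)=\frac{2\pi}{1-\delta^2g\beta}+O(\delta^3),
\]
with remainders estimated in $C^1$. So $\Pi$ has a unique fixed point $r_\delta=1+O(\delta)$, and it attracts the whole interval.

Every orbit enters, in $O(\delta^{-2})$ steps, a fixed neighborhood of $1$ where $0<\Pi'\le1-c_1\delta^2$ with $c_1>0$. Everywhere $\Pi'=1+O(\delta^2)$. Hence $|(\Pi^j)'|\le Ce^{-c_1\delta^2j}$, with $C$ independent of $\delta$. On the section $\psi=0$ the asymptotic phase is
\[
-\frac{2\pi}{T(r_\delta)}\sum_{j\ge0}\big[T(\Pi^j(r))-T(r_\delta)\big].
\]
This function vanishes at $r_\delta$, and its derivative is $O(\delta^3)\,O(\delta^{-2})=O(\delta)$. Transporting it by the flow for one turn gives $\Theta_\delta=\psi+O(\delta)$ in $C^1$ on the annulus. Composition with the stable projection finishes the proof.
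\end{proof}

By Lemmas~\ref{link} and~\ref{cycle}, we can fix $\delta$ so that $J\circ\Lambda_\delta$ lies in the basin of $\Lambda_\delta$ and
\begin{equation}\label{hstar}
h_*=\Theta_\delta\circ J\circ\Lambda_\delta\quad\text{is $m$-regular.}
\end{equation}

For the model (\ref{3d}) define instead $J(y,w)=(y,w+2\pi q)$. If $m=1$, then $J$ and $h_*$ are identity maps. If $m=0$, then $J\circ\Lambda_0$ is the circle $e^{i\varphi}+4i$. It does not surround the origin, and on it the gradient of $\arg z-\frac73\ln|z|$ has length at most $\sqrt{58}/9<1$. So (\ref{hstar}) holds for small $\delta$ in these cases too.

\subsection{The homoclinic excursion: parameters $\varepsilon$ and $\sigma$}

The phases are defined through infinite time, so we first check that they depend continuously on the system.

\begin{lemma}\label{cont}
Let a vector field and a simple saddle-node cycle $L_{\mathbf p}$ of it depend smoothly on parameters $\mathbf p$ near $0$. With suitable additive constants in the phases, the following hold as $\mathbf p\to0$.
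\begin{enumerate}
\item[(i)] The closed curve cut on $W^u$ by a fixed transversal section, parametrized by the outgoing phase, converges in $C^1$.
\item[(ii)] Any compact subset of the node basin of $L_0$ lies in the node basin of $L_{\mathbf p}$ for small $\mathbf p$, and the incoming phase converges on it in $C^1$.
\end{enumerate}
In particular, the condition that $W^u\setminus L$ lies in the node basin persists, and the essential map varies continuously in $C^1$.
\end{lemma}

\begin{proof}
The center manifold and the strong stable foliation can be chosen with any finite smoothness, jointly with $\mathbf p$ \cite[Ch.~5]{book}. Consider the iterates $\xi_j=F^j(\xi)$ in (\ref{abel}). They satisfy $1/\xi_{j+1}=1/\xi_j-\alpha+O(\xi_j)$, so $|\xi_j|\le C/|j|$ uniformly in $\mathbf p$. The ratio of consecutive terms of the sequence in (\ref{abel}) is
\[
F'(\xi_j)\,\xi_j^2/\xi_{j+1}^2=1+O(\xi_j^2)=1+O(j^{-2}).
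\]
The convergence is therefore uniform in $\mathbf p$ and locally uniform in $\xi\ne0$. Thus $A'$ is positive and jointly continuous in $(\xi,\mathbf p)$. Fixing the value of $A$ at one point on each side of zero gives $C^1$ convergence of $A$ and of its inverse on fundamental intervals. The claims follow by transport along the flow for a bounded time.
\end{proof}

Write $u+iv=\rho e^{i\theta}$, so that $\rho=\sqrt{1+2\sigma w}$. The first two equations of (\ref{model}) become
\begin{equation}\label{polar}
\begin{aligned}
\dot\theta&=1+\mu-u+\sigma\rho^{-2}(\nu uy^2-\varepsilon vY_3+qv),\\
\dot w&=\varepsilon uY_3+\nu vy^2+q(\rho^2-u).
\end{aligned}
\end{equation}
On any bounded region of the variables $(\theta,Z)$, the system thus extends smoothly to $\sigma=0$. There it takes the form
\begin{equation}\label{skew}
\dot\theta=\mu+1-\cos\theta,\qquad
\dot Z=\varepsilon Y+(1-\cos\theta)(V-\varepsilon Y_3\mathbf e)+\nu\sin\theta\;U,
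\end{equation}
where $V=(a+by,-cy,q)$, $U=(0,0,y^2)$ and $\mathbf e=(0,0,1)$. For the model (\ref{3d}) the first component is omitted.

At $\mu=0$ the system (\ref{skew}) has the cycle $L=\{\theta=0\}\times\Lambda_\delta$. It is exponentially stable within $\{\theta=0\}$, and $\dot\theta=\mu+\theta^2/2+O(\theta^4)$. Hence $L$ is a simple saddle-node cycle, with $\partial F/\partial\mu>0$.

\begin{lemma}\label{trip}
For the system (\ref{skew}) with $\mu=0$ and small $\varepsilon$, the set $W^u\setminus L$ lies in the node basin. As $\varepsilon\to0$, the essential map tends to $h_*$ in $C^1$.
\end{lemma}

\begin{proof}
\emph{Motion near the cycle.} Use the slow time $\varepsilon t$ and the coordinate $\xi=\varepsilon^{-1}\tan(\theta/2)$. Then
\[
\xi'=\xi^2,\qquad
Z'=Y+\frac{2\varepsilon\xi^2(V-\varepsilon Y_3\mathbf e)+2\nu\xi U}{1+\varepsilon^2\xi^2}.
\]
This system is smooth in $(\varepsilon,\nu)$, regarded as independent parameters, and always has the saddle-node cycle $L$. At $(\varepsilon,\nu)=(0,0)$ it is the direct product $\xi'=\xi^2$, $Z'=Y(Z)$.

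For the product, $W^u\setminus L=\{\xi>0\}\times\Lambda_\delta$, and the node basin is the product of $\{\xi<0\}$ with the basin of $\Lambda_\delta$. On the section $\Theta_\delta=0$ we have $A=-\Omega/(2\pi\xi)$, where $\Omega$ is the frequency of $\Lambda_\delta$. So both phases equal
\begin{equation}\label{prodphase}
\Theta_\delta(Z)+\Omega/\xi .
\end{equation}
Since $\nu\to0$ with $\varepsilon$, Lemma~\ref{cont} applies. The curve $W^u\cap\{\xi=1\}$, parametrized by the outgoing phase $\varphi$, tends to $\Lambda_\delta(\varphi-\Omega)$. The incoming phase on $\{\xi=-1\}$ tends to $\Theta_\delta-\Omega$ on compact subsets of the basin. Both limits hold in $C^1$.

\emph{Passage from $\xi=1$ to $\xi=-1$.} Put $\tau=-1/\xi=-\varepsilon\cot(\theta/2)$. During the passage $\tau$ runs from $-1$ to $1$, and
\begin{equation}\label{pass}
\frac{\mathrm dZ}{\mathrm d\tau}=Y+\frac{2\varepsilon}{\varepsilon^2+\tau^2}(V-\varepsilon Y_3\mathbf e)-\frac{2\nu\tau}{\varepsilon^2+\tau^2}\,U .
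\end{equation}
Let $\ell=\ln(1/\varepsilon)$, so that $\nu=-1/(4\ell)$. Divide $[-1,1]$ into five intervals by the points $\pm\varepsilon\ell$ and $\pm1/\ell$. The scalar coefficients in (\ref{pass}) behave as follows.
\begin{itemize}
\item The coefficient of $V$ has integral $4\arctan\ell\to2\pi$ over the middle interval, and integral $O(1/\ell)$ over the others.
\item The coefficient of $U$ has constant sign on the second interval and on the fourth. Its integrals there are, respectively,
\[
\mp\frac1{4\ell}\ln\frac{\varepsilon^2+\ell^{-2}}{\varepsilon^2(1+\ell^2)}\longrightarrow\mp\frac12 .
\]
Over the other intervals its absolute value has integral $O(\ell^{-1}\ln\ell)$.
\item The coefficient of $Y_3\mathbf e$ has total absolute integral $O(\varepsilon)$, and the three inner intervals have total length $2/\ell$.
\end{itemize}
On each interval, therefore, (\ref{pass}) consists of one fixed vector field with a coefficient of bounded $L^1$ norm, plus fixed fields whose coefficients tend to zero in $L^1$. Apply Gronwall's inequality to the equation and to its variational equation. Near $\Lambda_\delta$, the passage map converges in $C^1$ to
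\[
\Phi_Y^{1}\circ\Phi_U^{1/2}\circ\Phi_V^{2\pi}\circ\Phi_U^{-1/2}\circ\Phi_Y^{1},
\]
where $\Phi^t$ denotes the time-$t$ map of the indicated field. By (\ref{coef}),
\[
\Phi_V^{2\pi}(x,y,w)=(x+1-\eta-\eta\lambda K_my,\ \eta y,\ w+1),\qquad
\Phi_U^{t}(x,y,w)=(x,\ y,\ w+ty^2).
\]
The three middle factors thus compose to the map $J$ of (\ref{J}). In the model (\ref{3d}) the factors $\Phi_U$ are absent and $\Phi_V^{2\pi}=J$.

Consequently the orbit with outgoing phase $\varphi$ reaches $\xi=-1$ at a point that tends to $\Phi_Y^1(J(\Lambda_\delta(\varphi)))$, in $C^1$ as a function of $\varphi$. The limit curve is a compact subset of the basin of $\Lambda_\delta$. So for small $\varepsilon$ all these orbits lie in the node basin. Their incoming phase tends in $C^1$ to
\[
\Theta_\delta\big(\Phi_Y^1(J(\Lambda_\delta(\varphi)))\big)-\Omega=h_*(\varphi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
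By (\ref{hstar}) and Lemma~\ref{trip}, for small $\varepsilon$ the system (\ref{skew}) undergoes a regular catastrophe of index $m$ at $\mu=0$. Fix such an $\varepsilon$, and let $\sigma$ vary in (\ref{polar}).

Since $F_{\xi\xi}>0$ and $F_\mu>0$, the implicit function theorem solves the equations $F=\xi$, $F_\xi=1$ for $(\xi,\mu)$. This gives a simple saddle-node cycle at $\mu=\mu_c(\sigma)=O(\sigma)$, still with $F_\mu>0$. By Lemma~\ref{cont}, for small $\sigma$ its unstable manifold returns to the node basin and its essential map is $m$-regular. All the orbits involved stay in a fixed bounded region of $(\theta,Z)$. For small $\sigma>0$, the change to $(u,v,x,y)$ is a diffeomorphism of this region onto its image. This proves (a) and (b).

Sufficiency in (c) follows by appending equations $\dot x_j=-x_j$. We now prove necessity.

An affine vector field has no isolated cycles. Indeed, the time average of a periodic solution is an equilibrium, and dilations about it give further periodic solutions. So $N\ge2$.

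In the plane a cycle separates its two sides, so $W^u$ cannot reach the node basin. Hence $n\ge3$.

The restriction for $n=3$ is known \cite{ICM}, and we recall the reason. The entry section is an annulus, and $W^u$ meets it in a simple closed curve of winding number $m$. Hence $|m|\le1$. A regular catastrophe with $m=-1$ would produce a Klein bottle embedded in $\mathbb R^3$, which is impossible.
\end{proof}

\section{Conclusion}

We have shown that the quadratic system (\ref{model}) contains blue sky catastrophes of every index, and that neither the degree nor the dimensions in the theorem can be lowered. In particular, the torus birth observed numerically in \cite{KKS} for four equations of degree five provably occurs in three equations of degree two, with the same inverse square-root law for the return time.

The special form of (\ref{model}) is needed only for the proof. The implicit function theorem and Lemma~\ref{cont} apply equally when all coefficients are varied. Thus, for every $m$, the $60$-dimensional space of quadratic vector fields in $\mathbb R^4$ contains a piece of smooth hypersurface whose transversal crossing is a regular catastrophe of index $m$.

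The equations are explicit, but we have not estimated how small the five parameters must be. Moderate values, suitable for an electronic circuit, remain to be found.

\end{document}
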